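\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{egg}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\C}{\mathscr{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\get}{\mathsf{get}}
\DeclareMathOperator{\upd}{\mathsf{set}}
\DeclareMathOperator{\new}{\mathsf{new}}
\DeclareMathOperator{\run}{\mathsf{run}}
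\DeclareMathOperator{\snap}{\mathsf{snap}}
\DeclareMathOperator{\ext}{\mathsf{ext}}
\DeclareMathOperator{\hide}{\mathsf{hide}}
\DeclareMathOperator{\str}{\mathsf{str}}
\DeclareMathOperator{\test}{\mathsf{test}}

\begin{document}

\title{\Large\textbf{Presentations of the monad for full ground references\\ and their Hilbert--Post completeness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plotkin and Power presented the monad for \textit{local state} by operations and equations, and Staton proved a Hilbert--Post completeness theorem for it. These results concern memory cells that cannot store pointers. Kammar, Levy, Moss, and Staton constructed a monad $T$ for \textit{full ground references}, whose cells may form linked and cyclic structures, and left open the problems of finding an algebraic presentation of $T$ and of determining whether it is Hilbert--Post complete.

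We solve both problems by means of the diagrammatic presentations of Lucyshyn-Wright and Parker. We give eight equation schemes for reading, writing, and allocation, and we show that the monad $F$ they present embeds in $T$. Its image consists of the computations that terminate also on infinite heaps. This is all of $T$ precisely when the sorts of cells are well founded; otherwise $T$ is not finitary. In all cases, $T$ is presented by adjoining one family of possibly infinitary operations and two equation schemes, and its algebras form a full subcategory of the algebras of $F$. We prove that both presentations are Hilbert--Post complete. Lastly, we compute the tensor product of $T$ with an arbitrary monad on sets.
\end{abstract}

\section{Introduction}

Since the work of Moggi \cite{Moggi}, the side effects of programs have been modelled by strong monads. Plotkin and Power \cite{PP} observed that many of these monads are \textit{presented}, in the sense of universal algebra and of Kelly and Power \cite{KP}, by the commands that cause the effects and by equations between those commands. Their leading example is memory. For a fixed set of cells, the state monad is presented by operations that read and write a cell. When cells can also be allocated, one passes from sets to set-valued functors on a category of \textit{worlds}, and the resulting \textit{local state monad} is presented by reading, writing, and allocation. Plotkin and Power conjectured that their equations are \textit{Hilbert--Post complete}, meaning that no further equation can be added consistently, and Staton \cite{Staton} proved this under conditions on the set of storable values. Further algebraic accounts of local state were given by Power \cite{Power} and Melli\`es \cite{MelLocal}.

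In all of these works a cell holds plain data. Linked lists, trees, and graphs require cells that hold the addresses of other cells, and these are known as \textit{full ground references}. The sets of possible memory contents then no longer form a contravariant functor on worlds, since deleting a cell may leave a dangling pointer. Kammar, Levy, Moss, and Staton \cite{KLMS} overcame this difficulty and constructed a strong monad $T$ for full ground references, which was studied further by Polzer and Goncharov \cite{PG}. They verified that $T$ validates the expected program equations. Among the problems with which they conclude are those of finding an algebraic presentation of $T$ in the style of Plotkin and Power, and of investigating its Hilbert--Post completeness. To our knowledge these problems have remained open.

In the present paper we solve them. Our method is that of the \textit{diagrammatic presentations} of Lucyshyn-Wright and Parker \cite{LWP}, who treat global state among their examples. One specifies structure on an object $A$ of a category $\C$ directly, by \textit{parametrized operations} $\C(J,A)\to\C(C,A)$ and by equations that are natural in $A$, and the resulting algebras are automatically those of a monad. Thus we never construct a calculus of terms with binders. We calculate instead in an arbitrary algebra, and we pass from one presentation to another by imposing a property on the algebras.

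We define a \textit{storage algebra} to be a functor on worlds with operations $\get$, $\upd$, and $\new$ that satisfy eight equation schemes (\ref{storage_alg}). Writing $F$ for the monad so presented, we prove the following.
\begin{enumerate}[leftmargin=*]
\item The canonical monad morphism $\iota:F\to T$ is injective (\ref{completeness}). Hence the eight schemes entail every equation between these three operations that holds in $T$.
\item The image of $\iota$ consists of the computations that terminate on every heap, finite or infinite (\ref{image}). The morphism $\iota$ is invertible if and only if the sorts are well founded. Otherwise, for example in the presence of linked lists, $T$ has no finitary presentation at all (\ref{when_iso}).
\item The monad $T$ is presented by the eight schemes together with operations $\snap$, which read the whole reachable heap, and two further schemes. The new operations are uniquely determined when they exist, so the $T$-algebras form a full subcategory of the storage algebras (\ref{presentation_of_T}).
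\item Both presentations are Hilbert--Post complete (\ref{HP}).
\end{enumerate}

The obstacle to the usual normal form arguments is that a program in a finite world can reach arbitrarily many further cells by following pointers, so it cannot begin by reading all the cells that it might use. We therefore do not normalize programs. We show that a program becomes a single block of allocations and writes once it is preceded by enough \textit{writes}, and we remove these writes by an induction whose branches are the possibly infinite heaps.

We now compare this with earlier work. The closest antecedent of (1) is a theorem of Mason and Talcott \cite{MT}, who gave a complete proof system for first-order, recursion-free Lisp programs with mutable cells. Their judgements carry constraints on the memory, and their system is not a presentation of a monad, but the idea of evaluating a program symbolically under such constraints is theirs. The individual equations in \ref{storage_alg} are versions of laws found in \cite{PP,Staton,KLMS}, and redundancies among the laws for global state were noted by Melli\`es \cite{MelSegal}. The proof of (4) follows the familiar pattern, used in \cite{Staton}, of preparing a state and testing the result. The induction in \ref{bar} is Brouwer's bar induction, and (2) is analogous to the representation of continuous functions on streams by well-founded trees \cite{GHP}. A different semantics for full ground references, by games, is used by Murawski and Tzevelekos \cite{MuTz} to study the decidability of program equivalence.

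The sections are arranged as follows. In \S\ref{background} we recall the monad $T$ and the result of \cite{LWP} that we use. In \S\ref{sec:algebras} we define storage algebras, and in \S\ref{sec:blocks} we develop the calculations that hold in all of them. We prove (1) and (2) in \S\ref{sec:completeness}, (3) in \S\ref{sec:presentation}, and (4) in \S\ref{sec:HP}. In \S\ref{sec:tensor} we extend to full ground references the description, due to Hyland, Plotkin, and Power \cite{HPP}, of the tensor product of global state with another monad.

\section{Background and given data}\label{background}

\begin{para}\label{given}
Throughout, we fix a small set of \textbf{sorts} and, for each sort $c$, a small set $K_c$ of \textbf{tags}, each equipped with a finite list of sorts. A \textbf{sorted set} is a set $L$, whose elements we call \textbf{cells}, with a sort assigned to each cell. A \textbf{value of sort $c$} in $L$ is an expression $\kappa(\ell_1,\dots,\ell_k)$, where $\kappa\in K_c$ has list $(c_1,\dots,c_k)$ and $\ell_i\in L$ has sort $c_i$. The $\ell_i$ need not be distinct. We write $V_c(L)$ for the set of these values.

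A \textbf{world} is a finite sorted set. We write $\W$ for the essentially small category of worlds and sort-preserving injections, and we put $\C=[\W,\Set]$ and $\y(w)=\W(w,-)$. Each $V_c$ is an object of $\C$.

In \cite{KLMS} the contents of a cell are specified by a type built from reference types by finite sums and products. Such a type is isomorphic to a finite sum of finite products of reference types, so that setting is the case in which every $K_c$ is finite. \qed
\end{para}

\begin{egg}\label{examples}
One sort whose tags all have empty lists gives the local state of \cite{PP}. One sort $c$ with a tag $\mathsf{nil}$ whose list is empty and a tag $\mathsf{cons}$ whose list is $(c)$ gives singly linked, possibly cyclic lists. \qed
\end{egg}

\begin{para}\label{conventions}
Every morphism of $\W$ is a bijection followed by an inclusion. All our constructions commute with renaming cells along bijections, so we state them for inclusions. If $A\in\C$ and $w\subseteq w'$, we denote the image in $A(w')$ of an element $a\in A(w)$ also by $a$. Whenever a construction introduces new cells, we rename them to be distinct from all other cells under discussion.

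An element $k$ of the exponential $A^{V_c}(w)=\C(\y(w)\times V_c,A)$ is a natural family of elements $k(v)\in A(w')$, indexed by the worlds $w'\supseteq w$ and the values $v\in V_c(w')$. We also write this family as $v.\,k(v)$. Call $v$ \textbf{generic over $w$} if every cell of $w'\setminus w$ occurs in $v$. Every value comes from a generic one, uniquely up to a unique renaming outside $w$. Hence $\y(w)\times V_c$ is a coproduct of representables, with finitely many summands for each tag, and $k$ amounts to an arbitrary choice of $k(v)$ for each generic $v$, taken up to renaming. \qed
\end{para}

\begin{para}\label{heaps}
A \textbf{partial heap} $p$ consists of a sorted set $|p|$, a subset $\dom p\subseteq|p|$, and a value $p(\ell)\in V_c(|p|)$ for each cell $\ell\in\dom p$, where $c$ is the sort of $\ell$. It is \textbf{finite} if $|p|$ is finite, and it is a \textbf{heap} if $\dom p=|p|$. We write $p\subseteq p'$ if $|p|\subseteq|p'|$ and $p'$ extends $p$. A \textbf{part} of a heap $h$ is a finite partial heap $p\subseteq h$. We write $p[q]$ for the partial heap on $|p|\cup|q|$ that agrees with $q$ on $\dom q$ and with $p$ elsewhere, and similarly $p[\ell\mapsto v]$. A cell is \textbf{reachable} in $p$ from a set of cells if it is obtained from a member of that set by passing finitely many times from a cell $\ell\in\dom p$ to a cell occurring in $p(\ell)$.

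We assume that \textit{every sort occurs in some finite heap}; see \ref{uninhabited} for the reduction to this case. It follows that every finite partial heap $p$ is contained in a finite heap. Indeed, for each $\ell\in|p|\setminus\dom p$ we may adjoin a disjoint finite heap containing a cell of the same sort, and give $\ell$ the value of that cell. \qed
\end{para}

\begin{para}\label{outcomes}
Let $X\in\C$ and let $w$ be a world. Consider the pairs $(g,x)$ in which $g$ is a finite heap with $w\subseteq|g|$ and $x\in X(|g|)$. We identify two such pairs if they differ by a renaming of cells outside $w$, and we identify $(g,x)$ with $(g',x)$ whenever $g\subseteq g'$. The resulting equivalence classes $[g,x]$ are the \textbf{outcomes} over $w$, and they form a set $QX(w)$. For worlds $w\subseteq w'$ and finite heaps $h\subseteq h'$ there are maps
\begin{align*}
\hide&:QX(w')\to QX(w), & [g,x]&\mapsto[g,x],\\
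\ext&:QX(|h|)\to QX(|h'|), & [g,x]&\mapsto[h'[g],x],
\end{align*}
where in the second the cells of $|g|\setminus|h|$ are renamed apart from $|h'|$. \qed
\end{para}

\begin{para}\label{monadT}
The \textbf{monad for full ground references} $T$ on $\C$ \cite{KLMS} is given as follows. An element $t\in TX(w)$, called a \textbf{computation}, assigns to each finite heap $h$ with $w\subseteq|h|$ an outcome $t(h)\in QX(|h|)$, compatibly with renaming outside $w$, subject to the \textbf{frame condition}
\[ t(h')=\ext t(h)\qquad(h\subseteq h'). \]
An inclusion of worlds acts by restricting the class of heaps on which $t$ is defined. The unit $\eta$, the Kleisli extension $f^\dagger$ of a morphism $f:X\to TY$, and the strength $\str:U\times TX\to T(U\times X)$ are given by
\[ \eta(x)(h)=[h,x],\qquad f^\dagger(t)(h)=\hide f(x)(g),\qquad \str(u,t)(h)=[g,(u,x)], \]
where $t(h)=[g,x]$. This is the elementwise form of the definition in \cite{KLMS,PG}. There $QX$ is obtained by applying a \textit{hiding monad} to the product of $X$ with the functor of heaps, and $TX(w)$ is an end over \textit{initializations}. An initialization that carries $h$ to $h'$ is, up to renaming, an inclusion $h\subseteq h'$. \qed
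\end{para}

\begin{para}\label{generated}
Let $\Gen(w)$ be a set of representatives, up to renaming outside $w$, of the finite heaps $s$ such that $w\subseteq|s|$ and every cell is reachable from $w$. Such a heap has no non-trivial automorphism fixing $w$, by induction along pointers. In any finite heap $h$ with $w\subseteq|h|$, the cells reachable from $w$ form a heap $s\subseteq h$ of this kind, and $s$ does not change when $h$ is enlarged. The frame condition therefore says precisely that evaluation gives a bijection
\begin{equation}\label{eq:product}
TX(w)\;\cong\;\prod_{s\in\Gen(w)}QX(|s|).
\end{equation}
\qed
\end{para}

\begin{para}\label{diagrammatic}
We use the following case of \cite[2.4(1) and 5.20]{LWP}, in which the base of enrichment is $\Set$. Let $\lambda$ be a regular cardinal. A \textbf{parametrized operation} on $A\in\C$, with \textbf{arity} $J$ and \textbf{parameter} $C$, is a function $\C(J,A)\to\C(C,A)$. Fix a small set of operation symbols with $\lambda$-presentable arities. A \textbf{diagrammatic equation} is a parallel pair of parametrized operations, of $\lambda$-presentable arity, that are defined on all algebras for these symbols and are natural with respect to homomorphisms. Then \textit{the algebras satisfying a small set of diagrammatic equations are strictly monadic over $\C$, by way of a monad that preserves $\lambda$-filtered colimits}. \qed
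\end{para}

\begin{rmk}\label{uninhabited}
The assumption in \ref{heaps} loses no generality. Given arbitrary sorts and tags, discard the sorts that occur in no finite heap and the tags that mention them. This does not change the finite heaps. If $w$ contains a discarded sort then $TX(w)$ is a singleton, and on the remaining worlds $T$ is the monad for the remaining data. So a presentation of $T$ is obtained from one for the remaining data by requiring that $A(w)$ be a singleton whenever $w$ contains a discarded sort. This takes one constant and one equation for each such $w$. \qed
\end{rmk}

\section{Storage algebras}\label{sec:algebras}

\begin{defn}\label{block}
A \textbf{block} over a world $w$ is a finite partial heap $q$ with $w\subseteq|q|$ and $|q|\setminus w\subseteq\dom q$. The cells of $|q|\setminus w$ are its \textbf{new cells}. It is an \textbf{initialization} if its domain consists of the new cells only. If $w\subseteq w'$, we regard $q$ also as a block over $w'$, with the same new cells and the same values. \qed
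\end{defn}

\begin{defn}\label{storage_alg}
A \textbf{storage algebra} is an object $A$ of $\C$ equipped with functions
\[ \get_\ell:A^{V_c}(w)\to A(w),\qquad \upd_{\ell,v}:A(w)\to A(w),\qquad \new_\theta:A(|\theta|)\to A(w) \]
for each world $w$, cell $\ell\in w$ of sort $c$, value $v\in V_c(w)$, and initialization $\theta$ over $w$. These are required to be \textbf{natural}: they commute with renaming of cells, including the new cells of $\theta$, and with the action of each inclusion $w\subseteq w'$, where $w'$ is disjoint from the new cells of $\theta$. They are also required to satisfy the following equations in $A(w)$:
\begin{align}
\get_\ell(v.\,\upd_{\ell,v}a)&=a \tag{S1}\\
\upd_{\ell,v}\get_\ell(k)&=\upd_{\ell,v}k(v) \tag{S2}\\
\upd_{\ell,v}\upd_{\ell,v'}a&=\upd_{\ell,v'}a \tag{S3}\\
\upd_{\ell,v}\upd_{\ell',v'}a&=\upd_{\ell',v'}\upd_{\ell,v}a &&(\ell\neq\ell') \tag{S4}\\
\new_\theta a&=a &&(a\in A(w)) \tag{S5}\\
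\new_\theta\new_{\theta'}a&=\new_{\theta[\theta']}a &&(\theta'\text{ an initialization over }|\theta|) \tag{S6}\\
\new_\theta\upd_{\ell,v}a&=\new_{\theta[\ell\mapsto v]}a &&(\ell\in\dom\theta,\ v\in V_c(|\theta|)) \tag{S7}\\
\upd_{\ell,v}\new_\theta a&=\new_\theta\upd_{\ell,v}a &&(\ell\in w,\ v\in V_c(w)). \tag{S8}
\end{align}
A \textbf{homomorphism} is a morphism of $\C$ that preserves these operations. \qed
\end{defn}

\noindent The argument of an operation is to be read as the rest of the program, so the outermost operation is performed first. The values in $\theta$ may mention its new cells, so $\new_\theta$ can allocate cyclic structures.

\begin{prop}\label{monadF}
Storage algebras are strictly monadic over $\C$. The induced monad $F$ is finitary if every $K_c$ is finite.
\end{prop}
\begin{proof}
By the Yoneda lemma, $\get_\ell$, $\upd_{\ell,v}$, and $\new_\theta$ are parametrized operations with parameter $\y(w)$ and with arities $\y(w)\times V_c$, $\y(w)$, and $\y(|\theta|)$, respectively. By \ref{conventions}, these arities are $\lambda$-presentable as soon as every $K_c$ has fewer than $\lambda$ elements. In each naturality condition and each of (S1)--(S8), both sides are built from the operations and the action of $\W$, so they are natural in $A$. Hence \ref{diagrammatic} applies.
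\end{proof}

\begin{prop}\label{soundness}
Each $TX$ is a storage algebra under the operations
\begin{gather*}
(\get_\ell k)(h)=k(h(\ell))(h),\qquad (\upd_{\ell,v}t)(h)=t(h[\ell\mapsto v]),\\
(\new_\theta t)(h)=\hide t(h[\theta]).
\end{gather*}
Every Kleisli extension $f^\dagger$ is a homomorphism. Hence the homomorphisms $\iota_X:FX\to TX$ that extend the units constitute a morphism of monads $\iota:F\to T$.
\end{prop}
\begin{proof}
These are the operations used in \cite{KLMS}. They are natural, and they preserve the frame condition, since $h\subseteq h'$ implies that $h(\ell)=h'(\ell)$, $h[\ell\mapsto v]\subseteq h'[\ell\mapsto v]$, and $h[\theta]\subseteq h'[\theta]$, and since $\hide$ commutes with $\ext$. For (S5), suppose that $t\in TX(w)$ and $t(h)=[g,x]$. The frame condition gives $t(h[\theta])=[g[\theta],x]$, and this equals $[g,x]$ over $|h|$ because $g\subseteq g[\theta]$. In each of the other seven equations, the two sides evaluate the same computation at the same heap and hide the same cells. Finally, each operation only selects a computation, modifies the input heap, and hides cells, whereas $f^\dagger$ acts on the outcome and commutes with $\hide$. So $f^\dagger$ preserves the operations.
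\end{proof}

\section{Blocks and termination}\label{sec:blocks}

Throughout this section, $A$ is an arbitrary storage algebra.

\begin{para}\label{def_run}
For a partial heap $p$ on a world $w$, let $\upd_p:A(w)\to A(w)$ be the composite of the maps $\upd_{\ell,p(\ell)}$ with $\ell\in\dom p$. By (S4) the order is immaterial, and by (S3) and (S4) we have
\[ \upd_p\upd_{p'}=\upd_{p[p']}. \]
For a block $q$ over $w$, let $q^\circ$ be the initialization obtained by restricting $q$ to its new cells, and put
\[ \run_q=\new_{q^\circ}\upd_q\;:\;A(|q|)\to A(w). \]
These derived operations are natural in the sense of \ref{storage_alg}. \qed
\end{para}

\begin{lem}\label{calculus}
Let $p$ be a partial heap on $w$, let $q$ be a block over $w$, and let $\theta$ be an initialization over $w$.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item $\run_p=\upd_p$ and $\run_\theta=\new_\theta$.
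\item $\run_q\run_r=\run_{q[r]}$ for every block $r$ over $|q|$.
\item $\run_{q[\theta']}a=\run_qa$ for every $a\in A(|q|)$ and every initialization $\theta'$ over $|q|$.
\item $\upd_p\get_\ell(k)=\upd_pk(p(\ell))$ whenever $\ell\in\dom p$.
\item $\upd_p\new_\theta=\new_\theta\upd_{p[\theta]}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\theta$ and $\theta_1$ are initializations over $w$ with the same new cells, then repeated use of (S7) gives
\begin{equation}\label{eq:overwrite}
\new_\theta\upd_{\theta_1}=\new_{\theta_1}.
\end{equation}
The second claim of (1) is the case $\theta_1=\theta$, and the first is (S5) for the empty initialization. For (2), put $z=q[r]$. By (S8) and (S6),
\[ \run_q\run_r=\new_{q^\circ}\new_{r^\circ}\upd_q\upd_r=\new_{q^\circ[r^\circ]}\upd_z. \]
Since $\upd_z=\upd_{z^\circ}\upd_z$, this equals $\new_{z^\circ}\upd_z$ by \eqref{eq:overwrite}. Claim (3) follows from (2), (1), and (S5). Claim (4) follows from (S2), since $\upd_p=\upd_p\upd_{\ell,p(\ell)}$. For (5), we have $\upd_p\new_\theta=\new_\theta\upd_p=\new_\theta\upd_\theta\upd_p$ by (S8) and \eqref{eq:overwrite}, and the domains of $p$ and $\theta$ are disjoint.
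\end{proof}

\begin{para}\label{states}
A \textbf{state} over $w$ is a finite partial heap $p$ with $w\subseteq|p|$. The \textbf{empty state} has $|p|=w$ and empty domain. If $\ell\in|p|\setminus\dom p$, the \textbf{one-step extensions of $p$ at $\ell$} are the states $p[\ell\mapsto v]$ with $v$ generic over $|p|$. For $a\in A(w)$, applying (S1) to $\upd_pa\in A(|p|)$ gives
\begin{equation}\label{eq:expand}
\upd_pa=\get_\ell\bigl(v.\,\upd_{p[\ell\mapsto v]}a\bigr).
\end{equation}
By \ref{conventions}, the family on the right is determined by its members at the one-step extensions of $p$. \qed
\end{para}

\begin{lem}\label{bar}
Let $\Phi$ be a class of states over $w$ with the following properties:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item if $\ell\in|p|\setminus\dom p$ and every one-step extension of $p$ at $\ell$ lies in $\Phi$, then $p\in\Phi$;
\item for every heap $h$ with $w\subseteq|h|$, finite or infinite, there is a state $p\subseteq h$ such that every state $p'$ with $p\subseteq p'\subseteq h$ lies in $\Phi$.
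\end{enumerate}
Then the empty state lies in $\Phi$.
\end{lem}
\begin{proof}
Suppose not. Using (a), construct a chain $p_0\subseteq p_1\subseteq\cdots$ of states outside $\Phi$, beginning with the empty state. At each stage take a one-step extension at an undefined cell that entered the chain as early as possible, and stop if there is no undefined cell. Each stage adds finitely many cells, so every cell is eventually given a value, and the union of the chain is a heap $h$. The state $p$ provided by (b) is finite, so it is contained in some $p_i$. Hence $p_i\in\Phi$, a contradiction.
\end{proof}

\begin{defn}\label{terminates}
Fix a morphism $\eta:X\to A$ in $\C$, and let $a\in A(w)$. A state $p$ over $w$ \textbf{resolves} $a$ if
\[ \upd_pa=\run_q(\eta x)\quad\text{in }A(|p|) \]
for some block $q$ over $|p|$ with $\dom q\cap|p|=\dom p$ and some $x\in X(|q|)$. We say that $a$ \textbf{terminates} if every heap $h$ with $w\subseteq|h|$, finite or infinite, has a part that resolves $a$. When $A$ is $FX$ or $TX$, we take $\eta$ to be the unit. \qed
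\end{defn}

\begin{para}\label{monotone}
If $p$ resolves $a$, then so does every state $p'\supseteq p$. Indeed, by \ref{calculus}(1,2) we have $\upd_{p'}a=\upd_{p'}\upd_pa=\run_{p'[q]}(\eta x)$, and the domain of $p'[q]$ meets $|p'|$ in $\dom p'$. \qed
\end{para}

\begin{prop}\label{termination}
In the situation of \ref{terminates}, the terminating elements form a subalgebra of $A$ that contains the image of $\eta$. In particular, every element of $FX$ terminates.
\end{prop}
\begin{proof}
The empty state resolves $\eta x$, and terminating elements are closed under the action of $\W$ by \ref{monotone}. Now let $a\in A(w)$ be obtained by applying an operation to terminating elements, and let $h$ be a heap with $w\subseteq|h|$. We use \ref{monotone} to enlarge resolving parts as needed.

Suppose that $a=\get_\ell(k)$. The value $v=h(\ell)$ lies in a world contained in $|h|$, so some part $p$ of $h$ with $\ell\in\dom p$ resolves $k(v)$. By \ref{calculus}(4), $\upd_pa=\upd_pk(v)$, so $p$ resolves $a$.

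Suppose that $a=\upd_{\ell,v}b$. Choose a part $p'$ of $h[\ell\mapsto v]$ that resolves $b$, such that $\ell\in\dom p'$ and $|p'|$ contains the cells occurring in $h(\ell)$. Then $p=p'[\ell\mapsto h(\ell)]$ is a part of $h$ with the same cells and domain as $p'$. Since $\upd_pa=\upd_{p'}b$, it resolves $a$.

Suppose that $a=\new_\theta b$, where the new cells of $\theta$ lie outside $|h|$. Some part of the heap $h[\theta]$ resolves $b$, and we may take it to be $p[\theta]$ for a part $p$ of $h$ with $w\subseteq|p|$. Write $\upd_{p[\theta]}b=\run_q(\eta x)$ as in \ref{terminates}. Then $\dom\theta\subseteq\dom q$, so $q$ is also a block over $|p|$, and $\dom q\cap|p|=\dom p$. By \ref{calculus}(5,1,2),
\[ \upd_pa=\new_\theta\run_q(\eta x)=\run_q(\eta x), \]
where on the right $q$ is regarded as a block over $|p|$. So $p$ resolves $a$.

The last claim follows because $FX$ has no proper subalgebra containing the image of $X$.
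\end{proof}

\section{Completeness and terminating computations}\label{sec:completeness}

\begin{para}\label{in_T}
In $TX$ we have $(\upd_pt)(h)=t(h[p])$ and $\run_q(\eta x)(h)=[h[q],x]$. Hence, for $p$, $q$, and $x$ as in \ref{terminates}, the equation $\upd_pt=\run_q(\eta x)$ says that
\[ t(h)=[h[q],x]\quad\text{for every finite heap }h\supseteq p. \]
In particular, let $s$ be a finite heap on which $t$ is defined, and write $t(s)=[g,x]$. Then the frame condition gives
\begin{equation}\label{eq:total}
\upd_st=\run_g(\eta x)\quad\text{in }TX(|s|),
\end{equation}
so $s$ resolves $t$. Thus every computation is resolved on every \textit{finite} heap, and termination is a condition about infinite heaps. \qed
\end{para}

\begin{lem}\label{key}
Let $q$ and $r$ be blocks over $w$ with $\dom q\cap w=\dom r\cap w$, and let $x\in X(|q|)$ and $x'\in X(|r|)$. If $\run_q(\eta x)=\run_r(\eta x')$ in $TX(w)$, then the same equation holds in $FX(w)$.
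\end{lem}
\begin{proof}
Write $D=\dom q\cap w$. By \ref{heaps} there is a finite heap $h$ with $w\subseteq|h|$, and we take it to avoid the new cells of $q$ and $r$. For a finite heap $g$ with $|h|\subseteq|g|$, let $g_D$ be the block over $w$ obtained by restricting the domain of $g$ to $D\cup(|g|\setminus w)$. We claim that
\[ E[g,z]=\run_{g_D}(\eta z) \]
defines a function $E:QX(|h|)\to FX(w)$. The right side is invariant under renaming outside $|h|$, by naturality. If $g\subseteq g'$, then $g'_D=g_D[\theta]$ for an initialization $\theta$ over $|g|$, so the right side is unchanged by \ref{calculus}(3). This proves the claim.

Evaluating the hypothesis at $h$ gives $[h[q],x]=[h[r],x']$ in $QX(|h|)$. Now $(h[q])_D=q[\theta]$, where $\theta$ is the initialization over $|q|$ given by the values of $h$ on $|h|\setminus w$. By \ref{calculus}(3), $E[h[q],x]=\run_q(\eta x)$. Similarly $E[h[r],x']=\run_r(\eta x')$, and the result follows.
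\end{proof}

\begin{theo}\label{completeness}
For every $X\in\C$, the homomorphism $\iota_X:FX\to TX$ is injective at every world.
\end{theo}
\begin{proof}
Let $a,b\in FX(w)$ satisfy $\iota a=\iota b$, and let $\Phi$ be the class of states $p$ over $w$ with $\upd_pa=\upd_pb$. Condition (a) of \ref{bar} holds by \eqref{eq:expand}. Given a heap $h$ with $w\subseteq|h|$, by \ref{termination} and \ref{monotone} there is a part $p$ of $h$ such that every state $p'\supseteq p$ resolves both $a$ and $b$. The elements $\upd_{p'}a$ and $\upd_{p'}b$ then have the form considered in \ref{key}, over the world $|p'|$, and they have the same image in $TX$. So $p'\in\Phi$, and (b) holds. By \ref{bar} the empty state lies in $\Phi$, which means that $a=b$.
\end{proof}

\begin{rmk}
The laws that commute $\get$ with $\get$, with $\upd$ at another cell, and with $\new$ do not appear in \ref{storage_alg}. They hold in every $TX$, so by \ref{completeness} they hold in every free storage algebra and hence in every storage algebra. \qed
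\end{rmk}

\begin{theo}\label{image}
A computation $t\in TX(w)$ lies in the image of $\iota_X$ if and only if it terminates. Consequently, $\iota$ identifies $F$ with a strong submonad of $T$.
\end{theo}
\begin{proof}
The homomorphism $\iota_X$ preserves the units, so it preserves termination. By \ref{termination}, every element of its image terminates. Conversely, suppose that $t$ terminates, and let $\Phi$ be the class of states $p$ for which $\upd_pt$ lies in the image. Every state that resolves $t$ lies in $\Phi$, so condition (b) of \ref{bar} holds by \ref{monotone}. For (a), choose a preimage of $\upd_{p[\ell\mapsto v]}t$ for each generic $v$. By \ref{conventions} these determine an element $k\in(FX)^{V_c}(|p|)$, and $\iota(\get_\ell k)=\upd_pt$ by \eqref{eq:expand}. So the empty state lies in $\Phi$, and $t$ lies in the image.

By \ref{in_T}, a state that resolves $t$ by way of $q$ and $x$ also resolves $\str(u,t)$ by way of $q$ and $(u,x)$. Hence the image is closed under the strength.
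\end{proof}

\begin{defn}
The sorts are \textbf{well founded} if there is no infinite sequence of sorts $c_0,c_1,\dots$ in which each $c_{i+1}$ occurs in the list of some tag in $K_{c_i}$. \qed
\end{defn}

\begin{theo}\label{when_iso}
If the sorts are well founded, then $\iota:F\to T$ is an isomorphism. Otherwise $\iota$ is not an isomorphism and $T$ is not finitary, so $T$ has no presentation with finitely presentable arities.
\end{theo}
\begin{proof}
Suppose that the sorts are well founded, and let $h$ be any heap containing a world $w$. Each value mentions finitely many cells, so by K\"onig's lemma only finitely many cells are reachable from $w$. They form a finite heap $s\subseteq h$, which resolves every $t\in TX(w)$ by \eqref{eq:total}. Hence $\iota$ is invertible by \ref{completeness} and \ref{image}.

Otherwise, take a sequence $c_0,c_1,\dots$ as in the definition. Construct a heap $h$ with distinct cells $\ell_i$ of sort $c_i$ such that $\ell_{i+1}$ occurs in $h(\ell_i)$, filling any other positions in these values with cells of auxiliary finite heaps. Let $N$ be the constant functor at $\mathbb{N}$, and define $t\in TN(\{\ell_0\})$ by $t(g)=[g,n_g]$, where $n_g$ is the number of cells reachable from $\ell_0$ in $g$. Every part $p$ of $h$ is contained in parts that include arbitrarily many of the links from $\ell_i$ to $\ell_{i+1}$, and each of these parts is contained in a finite heap (\ref{heaps}). So $n_g$ is unbounded on the finite heaps $g\supseteq p$. By \ref{in_T} no part of $h$ resolves $t$, so $t$ is not in the image of $\iota$. Moreover, $N$ is the directed union of the constant functors $N_k$ at $\{0,\dots,k\}$, and $t$ does not come from any $TN_k$. Hence $T$ is not finitary, and the last claim follows from \ref{diagrammatic}.
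\end{proof}

\noindent Thus $F\cong T$ in the first example of \ref{examples}. In the second, the computation that counts the cells of a list belongs to $T$ but not to $F$.

\section{A presentation of the monad $T$}\label{sec:presentation}

\begin{defn}\label{complete}
A storage algebra $A$ is \textbf{complete} if, for every world $w$ and every family of elements $a_s\in A(|s|)$ indexed by $s\in\Gen(w)$, there is exactly one $a\in A(w)$ such that $\upd_sa=\upd_sa_s$ in $A(|s|)$ for all $s\in\Gen(w)$. \qed
\end{defn}

\begin{para}\label{snap}
Since $\upd_s\upd_s=\upd_s$, a storage algebra $A$ is complete if and only if it carries functions
\[ \snap_w:\prod_{s\in\Gen(w)}A(|s|)\longrightarrow A(w) \]
that satisfy the equations
\begin{align}
\upd_s\snap_w\bigl((a_{s'})_{s'}\bigr)&=\upd_sa_s \qquad(s\in\Gen(w)) \tag{S9}\\
\snap_w\bigl((\upd_sa)_s\bigr)&=a. \tag{S10}
\end{align}
Indeed, (S9) gives existence in \ref{complete} and (S10) gives uniqueness. By uniqueness, these functions are determined by $A$, and they are preserved by every homomorphism between complete storage algebras.

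Now $\snap_w$ is a parametrized operation with arity $\coprod_{s\in\Gen(w)}\y(|s|)$ and parameter $\y(w)$, and (S9) and (S10) are diagrammatic equations. By \ref{diagrammatic}, the full subcategory of complete storage algebras is strictly monadic over $\C$. If every $K_c$ is countable then so is every $\Gen(w)$, and all the arities are $\aleph_1$-presentable. \qed
\end{para}

\begin{lem}\label{T_complete}
Each $TX$ is a complete storage algebra.
\end{lem}
\begin{proof}
For $t,t'\in TX(|s|)$, we have $\upd_st=\upd_st'$ if and only if $t(s)=t'(s)$, by \eqref{eq:total} and because $(\upd_st)(s)=t(s)$. So completeness is a restatement of \eqref{eq:product}.
\end{proof}

\begin{para}\label{R}
Let $A$ be a storage algebra and let $f:X\to A$ be a morphism of $\C$. A finite heap $g$ with $w\subseteq|g|$ is a block over $w$, so by naturality and \ref{calculus}(3) there is a function
\[ R_f:QX(w)\to A(w),\qquad R_f[g,x]=\run_g(fx). \]
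By \ref{calculus}(1,2), for finite heaps $h\subseteq h'$ and an initialization $\theta$ over $w$ we have
\begin{equation}\label{eq:R}
\upd_{h'}R_f(o)=R_f(\ext o),\qquad \new_\theta R_f(o')=R_f(\hide o'),
\end{equation}
where $o\in QX(|h|)$ and $o'\in QX(|\theta|)$. In particular, $\upd_hR_f(o)=R_f(o)$. \qed
\end{para}

\begin{prop}\label{free}
For every $X\in\C$, the unit $\eta:X\to TX$ exhibits $TX$ as the free complete storage algebra on $X$.
\end{prop}
\begin{proof}
Let $A$ be complete and let $f:X\to A$. For $t\in TX(w)$, completeness and the last remark in \ref{R} provide a unique $f^\sharp t\in A(w)$ with $\upd_sf^\sharp t=R_f(t(s))$ for all $s\in\Gen(w)$. Let $h$ be any finite heap with $w\subseteq|h|$, and let $s\subseteq h$ consist of the cells reachable from $w$. Since $\upd_h=\upd_h\upd_s$, the first equation of \eqref{eq:R} and the frame condition give
\begin{equation}\label{eq:sharp}
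\upd_hf^\sharp t=R_f(t(h)).
\end{equation}
By completeness, an element of $A(w)$ is determined by its images under the maps $\upd_h$. So \eqref{eq:sharp} shows that $f^\sharp$ commutes with the action of $\W$, and also that $f^\sharp\eta=f$, because $\upd_h(fx)=R_f[h,x]$. Next, by \ref{def_run}, \ref{calculus}(4,5), \eqref{eq:sharp}, and \eqref{eq:R},
\begin{align*}
\upd_h\upd_{\ell,v}f^\sharp t&=\upd_{h[\ell\mapsto v]}f^\sharp t=R_f\bigl(t(h[\ell\mapsto v])\bigr),\\
\upd_h\get_\ell\bigl(v.\,f^\sharp k(v)\bigr)&=\upd_hf^\sharp k(h(\ell))=R_f\bigl(k(h(\ell))(h)\bigr),\\
\upd_h\new_\theta f^\sharp t&=\new_\theta\upd_{h[\theta]}f^\sharp t=R_f\bigl(\hide t(h[\theta])\bigr).
\end{align*}
By \ref{soundness} and \eqref{eq:sharp}, the right sides are the images under $\upd_h$ of $f^\sharp(\upd_{\ell,v}t)$, $f^\sharp(\get_\ell k)$, and $f^\sharp(\new_\theta t)$, respectively. Hence $f^\sharp$ is a homomorphism.

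Finally, let $\varphi:TX\to A$ be any homomorphism with $\varphi\eta=f$. Equation \eqref{eq:total} says that $\upd_st=R_\eta(t(s))$. Applying $\varphi$ gives $\upd_s\varphi t=R_f(t(s))$ for all $s\in\Gen(w)$, so $\varphi=f^\sharp$.
\end{proof}

\begin{theo}\label{presentation_of_T}
The monad $T$ is presented by the natural operations $\get$, $\upd$, and $\new$, the operations $\snap$, and the equations \textnormal{(S1)--(S10)}. Restriction along $\iota$ is an isomorphism from the category of $T$-algebras to the full subcategory of storage algebras consisting of the complete ones.
\end{theo}
\begin{proof}
By \ref{snap}, the algebras for this presentation are the complete storage algebras, and they are strictly monadic over $\C$. By \ref{free}, the induced monad sends $X$ to $TX$ and has unit $\eta$. Its Kleisli extension of $f:X\to TY$ is the unique homomorphism extending $f$, which is $f^\dagger$ by \ref{soundness}. So the induced monad is $T$. The monad morphism that corresponds to the inclusion of complete storage algebras consists of the homomorphisms $FX\to TX$ extending the units, so it is $\iota$.
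\end{proof}

\begin{cor}
A storage algebra underlies at most one $T$-algebra, and $\iota$ is both a monomorphism and an epimorphism of monads. If every $K_c$ is countable, then $T$ preserves $\aleph_1$-filtered colimits. \qed
\end{cor}

\section{Hilbert--Post completeness}\label{sec:HP}

Throughout this section, $G$ denotes either $F$ or $T$. By \ref{image}, we may regard $G$ as a strong submonad of $T$.

\begin{defn}\label{satisfaction}
An \textbf{equation} for $G$ is a pair of elements $a,b\in GX(w)$, where $X=\coprod_i\y(m_i)$ is a coproduct of representables. Let $(A,\xi)$ be a $G$-algebra. Given $f:U\times X\to A$ in $\C$, a world $w'\supseteq w$, and an element $u\in U(w')$, put
\[ a^A(f,u)=\xi\bigl(Gf(\str(u,a))\bigr)\in A(w'). \]
We say that $A$ \textbf{satisfies} the equation if $a^A(f,u)=b^A(f,u)$ for all such $f$ and $u$. \qed
\end{defn}

\noindent This is satisfaction of the parametrized equation $\y(w)\rightrightarrows GX$ in the sense of \cite[3.5]{LWP}, where now $\C$ is enriched in itself by its cartesian closed structure. The summands of $X$ are the variables of the equation, each standing for a continuation that receives some cells, and $U$ allows these continuations to mention further cells. Coproducts of representables are closed under finite products, so every type built from reference types by sums and products denotes one.

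\begin{theo}\label{HP}
Let $a,b\in GX(w)$ be an equation with $a\neq b$. If a $G$-algebra $A$ satisfies it, then $A(z)$ has at most one element for every world $z$.
\end{theo}
\begin{proof}
By \ref{completeness} and \eqref{eq:product}, there is some $s\in\Gen(w)$ with $a(s)\neq b(s)$. An element $x\in X(m)$ consists of an index $i$ and an injection $m_i\to m$. Given a finite heap $g$ with $|s|\subseteq|g|$ and an element $x\in X(|g|)$, define the \textit{core} of $(g,x)$ to be the pair $(g_0,x)$, where $g_0\subseteq g$ consists of the cells reachable from $|s|$ and the image of $m_i$. The core represents the same outcome over $|s|$, and it does not change when $g$ is enlarged. Hence two outcomes over $|s|$ are equal if and only if their cores agree up to renaming outside $|s|$. Let $r$ be the core of $a(s)$.

Let $\alpha,\beta\in A(z)$, where we may suppose that $z$ is disjoint from $|s|$. Put $U=\y(z\cup|s|)$ and $Y=\y(z)+\y(z)$, and let $\alpha_0,\beta_0\in Y(z)$ be the two generating elements. We define $\test:U\times X\to TY$. Let $u\in U(w')$ and $x\in X(w')$, and use $u$ to regard $z\cup|s|$ as a subset of $w'$. Put
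\[ \test(u,x)(h)=\begin{cases}[h,\alpha_0]&\text{if the core of $(h,x)$ is $r$, up to renaming outside $|s|$,}\\ [h,\beta_0]&\text{otherwise.}\end{cases} \]
This satisfies the frame condition and is natural in $w'$, again because cores do not change when heaps are enlarged.

We claim that $\test(u,x)$ terminates. Let $h$ be any heap with $w'\subseteq|h|$, and consider the cells reachable from $|s|$ and the image of $m_i$. If they are finite in number, choose a part $p$ of $h$ that contains $w'$ and is defined on all of them. If not, choose a part $p$ that contains $w'$ and in which more cells are so reachable than there are cells in $r$. In either case the same alternative is selected on all finite heaps containing $p$. So $p$ resolves $\test(u,x)$ by \ref{in_T}, with $q=p$. By \ref{image}, $\test$ therefore takes values in $FY$, and hence in $GY$.

Now regard $s$ as an initialization over $z$, let $1\in U(z\cup|s|)$ be the identity, and put
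\[ c_a=\new_s\test^\dagger(\str(1,a))\in GY(z), \]
and similarly for $c_b$. Write $a(s)=[g,x]$, and let $h$ be a finite heap that contains $z$ and is disjoint from $|g|$. The frame condition gives $a(h[s])=[h[g],x]$, and the core of $(h[g],x)$ is $r$. Hence
\[ c_a(h)=[h[g],\alpha_0]=[h,\alpha_0] \]
in $QY(|h|)$, since $h\subseteq h[g]$. So $c_a=\eta\alpha_0$. The core of $b(s)$ is not $r$, so the same calculation gives $c_b=\eta\beta_0$. These equations hold in $GY$, as it is a subobject of $TY$.

Let $e:GY\to A$ be the morphism of $G$-algebras with $e\eta\alpha_0=\alpha$ and $e\eta\beta_0=\beta$, and put $f=e\circ\test$. Since $A$ satisfies the equation,
\[ \alpha=e(c_a)=\new_sa^A(f,1)=\new_sb^A(f,1)=e(c_b)=\beta.\qedhere \]
\end{proof}

\begin{cor}
The presentations \textnormal{(S1)--(S8)} of $F$ and \textnormal{(S1)--(S10)} of $T$ are Hilbert--Post complete: every equation either holds in all algebras or holds only in algebras that have at most one element at each world. \qed
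\end{cor}

\section{Tensor products with monads on sets}\label{sec:tensor}

Hyland, Plotkin, and Power \cite{HPP} showed that making the operations of a monad $M$ commute with those for a set $S$ of global states yields the monad $(M(S\times-))^S$. Tensor products of diagrammatic presentations are formed in \cite[\S 7]{LWP} by imposing such commutation equations. We conclude by computing the corresponding monad for full ground references. Let $M$ be any monad on $\Set$.

\begin{defn}
A storage algebra $A$ is \textbf{$M$-linear} if it is equipped with an $M$-algebra structure on each $A(w)$ for which the action of $\W$ and the operations $\get$, $\upd$, and $\new$ are $M$-homomorphisms. Here $A^{V_c}(w)$ carries the structure of a product (\ref{conventions}). Homomorphisms of $M$-linear storage algebras are required to be $M$-homomorphisms at each world. \qed
\end{defn}

\begin{para}\label{TM}
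Define $T_MX(w)$ as in \ref{monadT}, except that $t(h)$ now lies in $M(QX(|h|))$ and the frame condition reads $t(h')=M(\ext)(t(h))$. As in \ref{generated},
\[ T_MX(w)\;\cong\;\prod_{s\in\Gen(w)}M\bigl(QX(|s|)\bigr). \]
Equip $T_MX$ with the pointwise $M$-algebra structure and with the operations of \ref{soundness}, replacing $\hide$ by $M(\hide)$. The verification of (S1)--(S8) is unchanged, since it uses only equations between the maps $\hide$ and $\ext$, which $M$ preserves. By the frame condition, $\upd_st$ determines and is determined by $t(s)$. So $T_MX$ is a complete $M$-linear storage algebra. Let $\eta:X\to T_MX$ be the composite of the units of $T$ and $M$. \qed
\end{para}

\begin{theo}
For every $X\in\C$, the morphism $\eta$ exhibits $T_MX$ as the free complete $M$-linear storage algebra on $X$.
\end{theo}
\begin{proof}
Let $A$ be complete and $M$-linear, and let $f:X\to A$. Extend the function $R_f$ of \ref{R} to an $M$-homomorphism $\bar R_f:M(QX(w))\to A(w)$. The equations \eqref{eq:R} hold for $\bar R_f$, $M(\ext)$, and $M(\hide)$, because their two sides are $M$-homomorphisms that agree on generators. The first paragraph of the proof of \ref{free} uses $R_f$ only through these equations and the equation $\upd_h(fx)=R_f[h,x]$. It therefore yields a homomorphism of storage algebras $f^\sharp:T_MX\to A$ with $f^\sharp\eta=f$ and $\upd_sf^\sharp t=\bar R_f(t(s))$. The maps $\upd_s$ are jointly injective $M$-homomorphisms, and each $\upd_sf^\sharp$ is an $M$-homomorphism, so $f^\sharp$ is one as well.

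For uniqueness, note that $\upd_st=\bar R_\eta(t(s))$ in $T_MX(|s|)$. Indeed, at a finite heap $h$ both sides equal $M(\ext)(t(s))$, where $\ext$ is associated to $s\subseteq h[s]$; for the right side this may be checked on generators of $M(QX(|s|))$. Hence any homomorphism $\varphi$ with $\varphi\eta=f$ satisfies $\upd_s\varphi t=\bar R_f(t(s))$ for all $s$, and so equals $f^\sharp$.
\end{proof}

\noindent Two questions lie outside the scope of these results. Theorem \ref{HP} concerns equations whose variables range over sums of products of reference types, and we have not treated the quotient types that Staton \cite{Staton} also considers for cells holding plain data. Our arguments also use throughout that a value mentions a definite finite list of cells, so they do not apply to cells that store procedures.

\end{document}
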